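\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{The Erd\H{o}s--Hajnal problem on paths with equal-degree endpoints for all odd lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Hajnal asked how many edges force two vertices of equal degree to be joined by a path of length three. Zhao, Wang and Lu solved the analogous problem for paths of odd length $k\ge7$ when the number $N$ of vertices is odd and at least a polynomial in $k$. We solve it for every $N$ above an absolute constant and every odd $k$ with $3\le k<N$. For $N\ge 2k-1$, the unique extremal graph is the largest complete bipartite graph with unequal parts. For $N\le 2k-2$, it consists of two cliques of orders $k$ and $N-k+1$ with one common vertex.
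\end{abstract}

\section{Introduction}

The following question goes back to 1991. The length of a path is its number of edges.

\begin{problem}[Erd\H{o}s and Hajnal~\cite{Er}]
Must a graph with $2n+1$ vertices and $n^2+n+1$ edges have a path of length three whose endpoints have the same degree?
\end{problem}

Call a graph \emph{$k$-good} if it has no path of length $k$ whose endpoints have the same degree, and let $p_k(N)$ be the maximum number of edges in a $k$-good graph on $N$ vertices. A complete bipartite graph with unequal parts is $k$-good for every odd $k$. Chen and Ma showed that such graphs are extremal for $k=3$.

\begin{theorem}[Chen and Ma~\cite{CM}]\label{thm:CM}
For $n\ge600$, the only $3$-good graph with $2n+1$ vertices and at least $n^2+n$ edges is $K_{n,n+1}$. For sufficiently large $n$, the only $3$-good graph with $2n$ vertices and at least $n^2-1$ edges is $K_{n-1,n+1}$.
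\end{theorem}

Liu and Zeng~\cite{LZ3} extended these two statements to $n\ge2$ and $n\ge3$, respectively. Chen and Ma conjectured that $p_k(2n+1)=n^2+n$ for each odd $k\ge3$ and large $n$. The case $k=5$ is due to Liu and Zeng~\cite{LZ5}, who also treated even order. The remaining cases were settled by Zhao, Wang and Lu.

\begin{theorem}[Zhao, Wang and Lu~\cite{ZWL}]\label{thm:ZWL}
There is a polynomial $f$ such that, for $\ell\ge3$ and $n\ge f(\ell)$, the only $(2\ell+1)$-good graph with $2n+1$ vertices and at least $n^2+n$ edges is $K_{n,n+1}$.
\end{theorem}

They left graphs of even order open. Attwa, Az\'ocar Carvajal, Boyadzhiyska, Pierron and Taraz~\cite{AABPT} gave a short proof that $p_k(N)\le(1/4+o(1))N^2$ for fixed $k\ge6$. For fixed even $k\ge4$ and large even $N$, Chen, Liu and Zeng~\cite{CLZ} proved that the half graph is the unique extremal graph.

In this paper, we let the odd number $k$ be arbitrary and determine $p_k(N)$ for all large $N$ of either parity. For $k\le N\le 2k-1$, let $Q_{N,k}$ consist of a $K_k$ and a $K_{N-k+1}$ with exactly one common vertex. Then
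\begin{equation}\label{eq:Q}
e(Q_{N,k})=\binom k2+\binom{N-k+1}2=\frac{N^2-1+(2k-N-1)^2}{4}.
\end{equation}
If $k<N\le2k-2$, then two vertices of $Q_{N,k}$ with equal degree lie in the same clique, and so does every path between them. Hence $Q_{N,k}$ is $k$-good in this range, and it has at least $N^2/4$ edges. Define
\[
T_{N,k}=\begin{cases}K_{\lfloor (N-1)/2\rfloor,\lceil (N+1)/2\rceil}&\text{if }N\ge 2k-1,\\ Q_{N,k}&\text{if }k<N\le 2k-2.\end{cases}
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ with the following property. Let $N\ge N_0$ and let $k$ be odd with $3\le k<N$. Then $T_{N,k}$ is the only $k$-good graph with $N$ vertices and at least $e(T_{N,k})$ edges. In particular,
\[
p_k(N)=\begin{cases}\lfloor (N^2-1)/4\rfloor&\text{if }N\ge 2k-1,\\[2pt] \binom k2+\binom{N-k+1}2&\text{if }k<N\le 2k-2.\end{cases}
\]
\end{theorem}

For $N\le k$ we trivially have $p_k(N)=\binom N2$. In the notation of Theorem~\ref{thm:ZWL}, we obtain the following.

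\begin{corollary}\label{cor}
There is an absolute constant $n_0$ such that the following hold for all $\ell\ge1$.
\begin{enumerate}
\item If $n\ge\max\{2\ell,n_0\}$, then the only $(2\ell+1)$-good graph with $2n+1$ vertices and at least $n^2+n$ edges is $K_{n,n+1}$.
\item If $n\ge\max\{2\ell+1,n_0\}$, then the only $(2\ell+1)$-good graph with $2n$ vertices and at least $n^2-1$ edges is $K_{n-1,n+1}$.
\end{enumerate}
\end{corollary}

The graphs $Q_{N,k}$ and $K_N$ show that the first conclusion fails whenever $2\le n<2\ell$, and the second whenever $2\le n<2\ell+1$. Thus the optimal choice in Theorem~\ref{thm:ZWL} is $f(\ell)=2\ell$ for all large $\ell$.

We deduce Theorem~\ref{thm:main} from a structural result, which also applies somewhat below the extremal number.

\begin{theorem}\label{thm:structure}
There is an absolute constant $N_0$ with the following property. Let $N\ge N_0$ and let $k$ be odd with $5\le k<N$. Every $k$-good graph with $N$ vertices and at least $e(T_{N,k})-N/6$ edges is bipartite or has no cycle longer than $k$.
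\end{theorem}

\section{Preliminaries}

We write $\Gamma(v)$ for the neighborhood of a vertex $v$ and $d(v)$ for its degree. The number of edges inside a set $S$ is $e(S)$. On an oriented cycle, $v^+$ denotes the successor of $v$. We use three classical results on cycles.

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EG}]\label{thm:EG}
Let $c\ge2$. An $N$-vertex graph with no cycle longer than $c$ has at most $c(N-1)/2$ edges.
\end{theorem}

\begin{theorem}[Kopylov~\cite{Ko}]\label{thm:Ko}
Let $N>k\ge4$, and put $h(a)=\binom{k+1-a}2+a(N-k-1+a)$. A $2$-connected $N$-vertex graph with no cycle longer than $k$ has at most $\max\{h(2),h(\lfloor k/2\rfloor)\}$ edges.
\end{theorem}

\begin{theorem}[Brandt~\cite{Br}]\label{thm:Br}
A non-bipartite $N$-vertex graph with more than $(N-1)^2/4+1$ edges has cycles of all lengths from $3$ up to the length of its longest cycle.
\end{theorem}

The bound in the next lemma is due to Woodall~\cite{Wo} and Kopylov~\cite{Ko}. We include a derivation because we need the case of equality.

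\begin{lemma}\label{lem:Wo}
Let $k=2\ell+1\ge5$ and $k\le N\le2k-1$. If an $N$-vertex graph $G$ has no cycle longer than $k$, then $e(G)\le e(Q_{N,k})$, with equality only for $G=Q_{N,k}$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=k$ being trivial. Put $r=N-k\ge1$ and $j=N-3\ell$. Then
\[
e(Q_{N,k})-h(2)=k-3+\frac{r(r-3)}2>0,\qquad e(Q_{N,k})-h(\ell)=\ell-1+\frac{j(j-1)}2>0.
\]
So Theorem~\ref{thm:Ko} gives strict inequality if $G$ is $2$-connected. Otherwise $G$ is the union of two graphs with exactly one common vertex, of orders $N_1\ge N_2\ge2$, where $N_1+N_2=N+1$. If $N_1\le k$, convexity gives $e(G)\le\binom{N_1}2+\binom{N_2}2\le e(Q_{N,k})$, with equality only for $G=Q_{N,k}$. If $N_1>k$, induction gives $e(G)\le\binom k2+\binom{N_1-k+1}2+\binom{N_2}2<e(Q_{N,k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:structure}]
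By Theorem~\ref{thm:CM}, we may assume $k\ge5$. Let $G$ be a $k$-good graph on $N$ vertices with $e(G)\ge e(T_{N,k})\ge\lfloor(N^2-1)/4\rfloor$.

If $G$ is bipartite, then it is $K_{n,n+1}$, $K_{n-1,n+1}$, $K_{n,n}$, or $K_{n,n}$ minus an edge, where $n=\lfloor N/2\rfloor$. In the last two graphs, a Hamilton cycle contains a path of length $k$ with both ends of degree $n$. The first two have fewer than $N^2/4$ edges, so $N\ge2k-1$ and $G=T_{N,k}$.

Otherwise $G$ has no cycle longer than $k$. Theorem~\ref{thm:EG} then forces $N\le2k-1$. In this range $e(T_{N,k})=e(Q_{N,k})$, so $G=Q_{N,k}$ by Lemma~\ref{lem:Wo}. The graph $Q_{2k-1,k}$ is not $k$-good, as it has a path of length $k$ between non-cut vertices of its two cliques. Hence $N\le2k-2$ and $G=T_{N,k}$.
\end{proof}

The next lemma shortens a path by a controlled amount. It is in the spirit of the work of Gould, Haxell and Scott~\cite{GHS} on cycle lengths in graphs of linear minimum degree.

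\begin{lemma}\label{lem:short}
Let $m\ge20$, and let $F$ be a graph with at most $N$ vertices and minimum degree at least $10N/m$. If two vertices of $F$ are joined by a path of length $L\ge m$, then they are joined by a path whose length lies in $[L-m,L-1]$.
\end{lemma}

\begin{proof}
Suppose this fails for $P=v_0v_1\cdots v_L$. Let $u=\lfloor m/4\rfloor\ge m/5$, and consider the vertices $v_{3i}$ with $0\le i<u$. Each has at most two neighbors among $v_0,\dots,v_m$, and no two have a common neighbor outside $P$, since otherwise there is an immediate shortcut. Put
\[
S_i=\{a-i: a>m,\ v_a\in\Gamma(v_{3i})\}\subseteq\{1,\dots,L\}.
\]
If $a-i=b-j$ lies in $S_i\cap S_j$ with $i<j$, then the path
\[
v_0\cdots v_{3i}\,v_av_{a-1}\cdots v_{3j}\,v_bv_{b+1}\cdots v_L
\]
is shorter than $P$ by $4(j-i)-2\in[1,m]$. So the sets $S_i$ are disjoint. Therefore
\[
2N\le \sum_{0\le i<u}d(v_{3i})\le 2u+(N-L-1)+L<2N,
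\]
a contradiction.
\end{proof}

It remains to prove Theorem~\ref{thm:structure}. Suppose it is false, and fix a sequence of counterexamples $(G,k)$ with $N\to\infty$, where $k$ may depend on $N$ in any way. All asymptotic notation refers to this sequence. We take $N$ large, and whenever we distinguish cases, we pass to a subsequence on which the same case always occurs. Put
\[
\kappa=\max\{k,N/2\},\qquad \phi(c)=\frac{c^2+(N-c)^2}2=\frac{N^2}4+\Big(c-\frac N2\Big)^2 .
\]
The graph $G=(V,E)$ is $k$-good and non-bipartite, and it has a cycle longer than $k$. By \eqref{eq:Q},
\begin{equation}\label{eq:edges}
e(G)\ge \frac{N^2}4-\frac N5\qquad\text{and}\qquad e(G)\ge\phi(\kappa)-O(N).
\end{equation}
By Theorem~\ref{thm:Br}, $G$ has a cycle of length exactly $k+1$.

A \emph{model} is a graph $H$ on $V$, with a partition $V=X\cup Y$, of one of the following types.
\begin{itemize}
\item[(A)] $H$ is complete bipartite with parts $X$ and $Y$, and $|X|=N/2+o(N)$.
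\item[(B)] $H$ is the disjoint union of cliques on $X$ and $Y$, and $|X|=\kappa+o(N)$. Here $Y$ may be empty.
\item[(C)] $H$ consists of all pairs that meet $X$, where $|X|=N/3+o(N)$ and $k=2N/3+o(N)$.
\end{itemize}
We are in the \emph{extremal case} if, along some subsequence, $G$ differs from a model in $o(N^2)$ pairs. This case is treated in Section~\ref{sec:ext}, and the non-extremal case in Section~\ref{sec:non}.

\section{Proof of Theorem~\ref{thm:structure} in the extremal case}\label{sec:ext}

Choose $\gamma=o(1)$ with $\gamma N\to\infty$ such that $G$ and the model $H$ differ in at most $\gamma^2N^2$ pairs. Call a vertex \emph{typical} if it lies in at most $\gamma N$ of these pairs. At most $2\gamma N$ vertices are not typical. Let $X_0$ and $Y_0$ be the sets of typical vertices of $X$ and $Y$.

\begin{claim}\label{cl:equal}
Every set of at least $10\gamma N$ vertices contains two typical vertices of equal degree.
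\end{claim}

\begin{proof}
The set contains at least $8\gamma N$ typical vertices. Since $H$ has at most two distinct degrees, their degrees in $G$ take at most $4\gamma N+2$ values.
\end{proof}

\begin{claim}\label{cl:greedy}
Let $Z$ be a clique of $H$ consisting of typical vertices. Let $p,q$ be distinct typical vertices, each adjacent in $H$ to all other vertices of $Z$. If $1\le j\le|Z|-2\gamma N-2$, then $G$ has a path from $p$ to $q$ with exactly $j$ inner vertices, all in $Z$.
\end{claim}

\begin{proof}
Choose the inner vertices one at a time, the last being a common neighbor of its predecessor and $q$. At each step, at most $j+1+2\gamma N$ vertices of $Z$ are unavailable.
\end{proof}

\begin{claim}\label{cl:rotate}
Let $x,y$ be distinct vertices of an oriented cycle $C$ of length $k+1$ in $G$. Suppose that some edge $zz^+$ of $C$ avoids $x,x^+,y,y^+$, and that $z$ and $z^+$ are both adjacent to $x^+$ and to $y^+$. Then $d(x)\ne d(y)$.
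\end{claim}

\begin{proof}
It suffices to find a path from $x$ to $y$ with vertex set $V(C)$. This is clear if $x$ and $y$ are consecutive on $C$. Otherwise we may assume by symmetry that $zz^+$ lies on the arc from $x^+$ to $y$. Go backwards from $x$ to $y^+$, pass to $z$, go backwards to $x^+$, pass to $z^+$, and go forwards to $y$.
\end{proof}

\noindent\textbf{Case 1:} $H$ has type (A).

Here $e(G)=N^2/4+o(N^2)$, so \eqref{eq:edges} gives $k\le N/2+o(N)$. Let $Z$ be the set of vertices of degree less than $N/4$. Let $X'$ be the set of vertices outside $Z$ with at least $N/10$ neighbors in $Y_0$, and let $Y'=V\setminus(Z\cup X')$. Every vertex of $Y'$ has at least $N/10$ neighbors in $X_0$.

Suppose that $pq$ is an edge inside $X'$. By Claim~\ref{cl:equal}, $p$ has two neighbors $x,y\in Y_0\setminus\{q\}$ of equal degree. Choose a neighbor $z\in Y_0\setminus\{x,y,p\}$ of $q$. We greedily build a path of even length $k-3\ge2$ from $z$ to $y$ that alternates between $Y_0$ and $X_0$ and avoids $x,p,q$. This is possible because the path uses at most $N/4+o(N)$ vertices on each side, while two typical vertices on one side have $N/2-o(N)$ common typical neighbors on the other. Together with $xpqz$, it gives a path of length $k$ from $x$ to $y$, a contradiction.

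So $X'$ is independent, and by the same argument so is $Y'$. Since $G$ is not bipartite, $Z$ is nonempty. Also $|Z|\le2\gamma N$, as no vertex of $Z$ is typical. Hence
\[
e(G)\le\frac{(N-|Z|)^2}4+\frac{|Z|N}4=\frac{N^2}4-\frac{|Z|(N-|Z|)}4\le\frac{N^2}4-\frac{N-1}4,
\]
contrary to \eqref{eq:edges}.

\medskip
\noindent\textbf{Case 2:} $H$ has type (B).

We have $|X_0|\ge N/2-o(N)$. If $k<2N/5$, then Claims~\ref{cl:equal} and~\ref{cl:greedy} give a path of length $k$ between two vertices of $X_0$ with equal degree. So $k\ge2N/5$. We show that some cycle $C$ of length $k+1$ has at least $N/6$ edges inside one of $X_0$ and $Y_0$.
\begin{enumerate}
\item Suppose $|Y|\le N/10$. Then $k\ge 9N/10-o(N)$, and every cycle of length $k+1$ has at least $k+1-2|Y|-4\gamma N\ge N/6$ edges inside $X_0$.
\item Suppose $|Y|>N/10$ and there are two disjoint edges between $X_0$ and $Y_0$. By Claim~\ref{cl:greedy}, join their ends in $Y_0$ by a path on $\lfloor N/20\rfloor$ vertices of $Y_0$, and join their other ends by a path on $k+1-\lfloor N/20\rfloor$ vertices of $X_0$. The second path exists because $k\le\kappa=|X_0|+o(N)$. The resulting cycle is as required.
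\item Suppose there are no two disjoint edges between $X_0$ and $Y_0$. Then the edges between these sets form a star, and a cycle uses at most two of them. So any cycle of length $k+1$ has at most $4\gamma N+2$ edges that lie neither inside $X_0$ nor inside $Y_0$, and it is as required.
\end{enumerate}
Let $Z\in\{X_0,Y_0\}$ contain at least $N/6$ edges of $C$, and orient $C$. By Claim~\ref{cl:equal}, two of these edges, $xx^+$ and $yy^+$, satisfy $d(x)=d(y)$. Each of $x^+$ and $y^+$ is adjacent to all but at most $\gamma N$ other vertices of $Z$. Hence some edge $zz^+$ of $C$ inside $Z$ satisfies the hypothesis of Claim~\ref{cl:rotate}, a contradiction.

\medskip
\noindent\textbf{Case 3:} $H$ has type (C).

Let $C$ be a cycle of length $k+1$. We may assume that $C$ has at least $N/10$ vertices in $X_0$. Indeed, otherwise $|X_0\setminus V(C)|>N/5$. Choose an arc of $C$ with typical ends and between $N/10$ and $N/8$ inner vertices. By Claim~\ref{cl:greedy}, we can replace it by a path of the same length whose inner vertices lie in $X_0\setminus V(C)$.

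Orient $C$. By Claim~\ref{cl:equal}, there are distinct $x,y\in V(C)$ with $d(x)=d(y)$ and $x^+,y^+\in X_0$. Each of $x^+$ and $y^+$ is adjacent to all but at most $\gamma N$ other vertices of $G$. So Claim~\ref{cl:rotate} again gives a contradiction.

\section{Proof of Theorem~\ref{thm:structure} in the non-extremal case}\label{sec:non}

Put $m=\lceil N^{1/10}\rceil$ and $s=\lceil N^{1/4}\rceil$. Call two distinct vertices \emph{linked} if they have at least $s$ common neighbors. This holds whenever their degrees sum to at least $N+s$.

We first find two vertices of equal degree, together with a small structure that can adjust the length of a path between them. The degree counting follows Chen and Ma~\cite{CM} and Zhao, Wang and Lu~\cite{ZWL}. Chaining the vertices of largest degree through common neighbors is an idea used by Attwa et al.~\cite{AABPT}. Here the chain supplies only a short part of the path, which is what allows $k$ to be large.

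\begin{claim}\label{cl:frame}
There are distinct vertices $x,x',y,w_1,\dots,w_m$ such that $d(x)=d(y)$, $xx'\in E$, and each $w_i$ has degree at least $N/2-N^{7/8}$ and is linked to every other vertex in this list.
\end{claim}

\begin{proof}
Let $D$ be the $(m+3)$-th largest term of the degree sequence, and put $D^*=N/2+N^{3/4}$.

\medskip
\noindent\textbf{Case 1:} $D\ge D^*$.

Put $\tau=N-D$ and $t=\tau+s$, so that $t\le D$. Let $U=\{v:d(v)\ge t\}$ and $q=N-|U|$. Each of the $m+3$ vertices of largest degree is linked to every other vertex of $U$. So it suffices to find distinct $x,x',y\in U$ with $d(x)=d(y)$ and $xx'\in E$.

Suppose there are none. Then a vertex of $U$ whose degree is shared by another vertex has at most one neighbor in $U$, and so has degree at most $q+1$. Hence no degree greater than $b=\max\{q+1,t\}$ occurs twice, and the $i$-th largest degree is at most $\max\{N-i,b\}$. This gives
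\[
2e(G)\le qt+\sum_{j=q}^{N-1}\max\{j,b\}\le \binom N2+qt-\binom q2+\binom{b-q+1}2\le\binom N2+t(t+1),
\]
where we used $qt-\binom q2\le\binom{t+1}2$ and $b-q\le t$. By \eqref{eq:edges}, $t(t+1)\ge N/10$. Therefore
\begin{equation}\label{eq:tau}
\sqrt N/4\le\tau\le N/2-N^{3/4}.
\end{equation}

Now let $b'=\min\{b,D\}\ge t$. At most $m+2$ vertices have degree greater than $D$, and no degree in $(b',D]$ occurs twice. Thus
\[
2e(G)\le qt+(N-q)b'+\binom{D-b'+1}2+(m+2)N.
\]
Either $b'=t$ or $q\ge b'-1$, so $qt+(N-q)b'\le Nb'-(b'-1)(b'-t)$. Using $N=D+\tau$, we obtain
\begin{align*}
2e(G)&\le b'(N+\tau-b')+\frac{(D-b')^2}2+O(N^{5/4})\\
&=\frac{N^2}2-\tau(D-b')-\frac{(b'-\tau)^2}2+O(N^{5/4}).
\end{align*}
The numbers $D-b'$ and $b'-\tau$ are nonnegative and sum to $N-2\tau$, so one of them is at least $N/2-\tau$. By \eqref{eq:tau}, the two subtracted terms total at least $N^{3/2}/10$. This contradicts \eqref{eq:edges}.

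\medskip
\noindent\textbf{Case 2:} $D<D^*$.

At most $m+2$ vertices have degree at least $D^*$. Hence $e(G)=N^2/4+o(N^2)$, and
\[
\sum_{v\in V}\max\{D^*-d(v),0\}\le ND^*-2e(G)+(m+2)N\le 2N^{7/4}.
\]
It follows that at least $N/3$ vertices have degree in $[D^*-4N^{3/4},D^*)$. So some set $W_0$ of at least $N^{1/4}/15$ of them has all degrees equal. Call a vertex $v$ \emph{balanced} if $|d(v)-N/2|\le N^{7/8}$. All vertices of $W_0$ are balanced, and the same inequality shows that only $o(N)$ vertices are not balanced.

Suppose first that every balanced vertex is linked to all but at most $m+2$ other vertices of $W_0$. Choose distinct $x,y\in W_0$ and a balanced neighbor $x'\ne y$ of $x$. Since $(m+3)^2<|W_0|$, we can choose $w_1,\dots,w_m\in W_0$ one at a time, each linked to all vertices chosen before it.

Otherwise there are a balanced vertex $v$ and a set $W_1\subseteq W_0\setminus\{v\}$ of $m+3$ vertices not linked to $v$. Let $X=V\setminus\Gamma(v)$. For every $w\in W_1$,
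\[
|X\setminus\Gamma(w)|\le |X|-d(w)+s\le3N^{7/8}.
\]
Thus a vertex with at least $4N^{7/8}$ neighbors in $X$ is linked to every other vertex of $W_1$. In particular, the vertices of $W_1$ are pairwise linked. Fix $x\in W_1$. If some neighbor $x'$ of $x$ has at least $4N^{7/8}$ neighbors in $X$, we choose $y,w_1,\dots,w_m$ from $W_1\setminus\{x,x'\}$ and are done. If not, then $e(X)=o(N^2)$. As almost all vertices are balanced, there are then $N^2/4+o(N^2)$ edges between $X$ and $V\setminus X$. So $G$ differs from a model of type (A) in $o(N^2)$ pairs, a contradiction.
\end{proof}

For every pair of listed vertices that contains some $w_i$, choose a common neighbor of the pair. Since $(m+3)^2<s$, these common neighbors can be taken distinct and outside the list. Write $u*v$ for the resulting path of length two from $u$ to $v$. Let $R$ consist of the listed vertices and the chosen common neighbors, so that $|R|\le(m+3)^2$.

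For $1\le j\le m$, the path $x\,x'*w_1*\cdots*w_j*y$ has length $2j+3$. Since $G$ is $k$-good and $k\ge5$ is odd, we conclude that $k\ge2m+5$.

Obtain $F$ from $G-R$ by repeatedly deleting vertices of degree less than $10N/m$. This loses at most $|R|N+10N^2/m$ edges of $G$, so
\begin{equation}\label{eq:F}
e(F)=e(G)-o(N^2)\ge\phi(\kappa)-o(N^2).
\end{equation}

\begin{claim}\label{cl:circ}
The graph $F$ has no cycle longer than $\kappa+N^{19/20}$.
\end{claim}

\begin{proof}
Suppose $C$ is such a cycle. Since $\kappa\ge N/2$, each $w_i$ has at least $N^{19/20}-N^{7/8}\ge m$ neighbors on $C$. Choose distinct vertices $p_i\in\Gamma(w_i)\cap V(C)$ for $1\le i\le m$. Two of them, say $p_1$ and $p_2$, are joined by an arc of $C$ of length at most $N/m\le N^{9/10}$. The other arc between them has length at least $k$.

Apply Lemma~\ref{lem:short} repeatedly to this long arc until its length first drops to at most $k-6$. This is allowed because $k-5\ge m$. We obtain a path $P$ in $F$ from $p_1$ to $p_2$ whose length $L$ satisfies $6\le k-L\le m+5$. For $2\le j\le m$, the paths
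\[
x*w_1\,P\,w_2*\cdots*w_j*y\qquad\text{and}\qquad x\,x'*w_1\,P\,w_2*\cdots*w_j*y
\]
have lengths $L+2j+2$ and $L+2j+3$. These cover all integers from $L+6$ to $L+2m+3$, including $k$. This is a contradiction.
\end{proof}

We finish by showing that \eqref{eq:F} and Claim~\ref{cl:circ} force the extremal case. This is a stability statement for graphs without long cycles. Finer results of this kind, for graphs much closer to the extremal number, appear in~\cite{FKLV,MN}. We prove the form we need directly.

From now on, regard $F$ as a graph on $V$ by adding isolated vertices, and take all adjacencies in $F$. Let $C$ be an oriented longest cycle of $F$, of length $c$. Theorem~\ref{thm:EG} and Claim~\ref{cl:circ} give $N/2-o(N)\le c\le\kappa+o(N)$. Hence
\begin{equation}\label{eq:phi}
\phi(c)\le\phi(\kappa)+o(N^2)\le e(F)+o(N^2).
\end{equation}
Let $B=V\setminus V(C)$. Let $B_1$ be the set of vertices of $B$ with at least $N^{3/4}$ neighbors on $C$, and let $B_2=B\setminus B_1$. Write $b_i=|B_i|$.

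\begin{claim}\label{cl:outside}
At most $N^{19/10}$ edges inside $B$ have an end in $B_1$.
\end{claim}

\begin{proof}
Otherwise, by Theorem~\ref{thm:EG}, these edges contain a path $P$ of length at least $N^{9/10}$. Every edge of $P$ meets $B_1$, so we can choose at least $N^{2/5}/2$ vertices of $B_1$ at pairwise distance at least $\sqrt N$ along $P$.

Partition $V(C)$ into at most $\lceil\sqrt N\rceil$ arcs, each with at most $\lceil\sqrt N\rceil$ vertices. Each chosen vertex has two or more neighbors in at least $N^{1/4}/2$ of these arcs. Since $N^{2/5}N^{1/4}/4>\lceil\sqrt N\rceil$, two chosen vertices have distinct neighbors $p$ and $q$ in a common arc. Replace the part of that arc strictly between $p$ and $q$ by the subpath of $P$ between the two chosen vertices. This removes fewer than $\sqrt N$ vertices and adds more than $\sqrt N$, contradicting the choice of $C$.
\end{proof}

If $B_1\ne\emptyset$, choose $u\in B_1$ with the most neighbors on $C$, and let $A$ be the set of these neighbors. Otherwise let $A=\emptyset$. Put $a=|A|$ and $I=\{v^+:v\in A\}$. Since $C$ is longest, $A\cap I=\emptyset$, and so $a\le c/2$.

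Any two vertices of $I$ are the ends of a path with vertex set $V(C)\cup\{u\}$. As $F$ has no cycle longer than $c$, they are nonadjacent and have no common neighbor in $B$. Moreover, their numbers of neighbors on $C$ sum to at most $c$, since otherwise Ore's argument~\cite{Or} would turn the path into a cycle of length $c+1$. So all but at most one vertex of $I$ have at most $c/2$ neighbors on $C$, and $V(C)$ spans at most $(c-a)^2/2+ac/2+N$ edges.

There are at most $ab_1+N^{7/4}$ edges between $V(C)$ and $B$. Together with Claim~\ref{cl:outside}, this yields
\begin{align*}
e(F)&\le\frac{(c-a)^2}2+\frac{ac}2+ab_1+\frac{b_2^2}2+o(N^2)\\
&=\phi(c)-\frac{(b_1-a)^2}2-b_1b_2-a\Big(\frac c2-a\Big)+o(N^2).
\end{align*}
The three subtracted terms are nonnegative, so by \eqref{eq:phi} each of them is $o(N^2)$. It also follows that $\phi(c)=\phi(\kappa)+o(N^2)$, and hence $c=\kappa+o(N)$.

\medskip
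\noindent\textbf{Case 1:} $a\le N/10$.

Then $c/2-a\ge N/10$, so $a=o(N)$. Thus only $o(N^2)$ edges join $V(C)$ to $B$. Since $e(F)\ge\phi(c)-o(N^2)$, the graph $F$ differs in $o(N^2)$ pairs from the model of type (B) with $X=V(C)$.

\medskip
\noindent\textbf{Case 2:} $a>N/10$.

Then $a=c/2+o(N)$, $b_1=a+o(N)$ and $b_2=o(N)$. From $N=c+b_1+b_2$ we get $c=2N/3+o(N)$. Hence $k=\kappa=2N/3+o(N)$ and $a=N/3+o(N)$.

The set $V\setminus A$ consists of $I$, $B$ and $o(N)$ further vertices. The set $I$ is independent, each vertex of $B$ has at most one neighbor in $I$, and $B$ spans $o(N^2)$ edges by Claim~\ref{cl:outside}. So all but $o(N^2)$ edges of $F$ belong to the model of type (C) with $X=A$. This model has $5N^2/18+o(N^2)=\phi(c)+o(N^2)$ edges. By \eqref{eq:phi}, it differs from $F$ in $o(N^2)$ pairs.

\medskip
In both cases, \eqref{eq:F} shows that $G$ also differs from a model in $o(N^2)$ pairs, contrary to the assumption of this section. This completes the proof of Theorem~\ref{thm:structure}, and hence of Theorem~\ref{thm:main}. \qed

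\section{Conclusion}

Theorem~\ref{thm:main} determines $p_k(N)$ and the extremal graph for all but finitely many pairs $(N,k)$ with $k$ odd and $3\le k<N$. We have not computed $N_0$, and our proof does not reach the remaining pairs. In particular, for $k=3$ and $k=5$ the explicit results of Liu and Zeng~\cite{LZ3,LZ5} cover small orders that ours does not. We expect that there are no exceptions.

\begin{conjecture}
For every odd $k\ge3$ and every $N>k$, the only $k$-good graph with $N$ vertices and at least $e(T_{N,k})$ edges is $T_{N,k}$.
\end{conjecture}

For $k=3$, this follows from~\cite{LZ3} when $N\ge5$ and by inspection when $N=4$. The ranges $n\ge2$ and $n\ge3$ in~\cite{LZ3} are exactly the bounds $n\ge2\ell$ and $n\ge2\ell+1$ of Corollary~\ref{cor} with $\ell=1$.

\begin{thebibliography}{99}

\bibitem{AABPT} Y.~Attwa, M.~Az\'ocar Carvajal, S.~Boyadzhiyska, T.~Pierron and A.~Taraz. The density of graphs with no $\ell$-path connecting equal-degree vertices: a short proof. arXiv:2605.09798, 2026.

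\bibitem{Br} S.~Brandt. A sufficient condition for all short cycles. \emph{Discrete Appl. Math.}, 79:63--66, 1997.

\bibitem{CLZ} K.~Chen, Z.~Liu and Q.~Zeng. Paths of even length with equal-degree endpoints. arXiv:2607.04368, 2026.

\bibitem{CM} K.~Chen and J.~Ma. A problem of Erd\H{o}s and Hajnal on paths with equal-degree endpoints. \emph{J. Combin. Theory Ser. B}, 179:1--18, 2026.

\bibitem{Er} P.~Erd\H{o}s. Problems and results in combinatorial analysis and combinatorial number theory. In \emph{Graph Theory, Combinatorics, and Applications}, Vol.~1, 397--406, 1991.

\bibitem{EG} P.~Erd\H{o}s and T.~Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem{FKLV} Z.~F\"uredi, A.~Kostochka, R.~Luo and J.~Verstra\"ete. Stability in the Erd\H{o}s--Gallai theorem on cycles and paths, II. \emph{Discrete Math.}, 341:1253--1263, 2018.

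\bibitem{GHS} R.~J.~Gould, P.~E.~Haxell and A.~D.~Scott. A note on cycle lengths in graphs. \emph{Graphs Combin.}, 18:491--498, 2002.

\bibitem{Ko} G.~N.~Kopylov. On maximal paths and cycles in a graph. \emph{Soviet Math. Dokl.}, 18:593--596, 1977.

\bibitem{LZ3} Z.~Liu and Q.~Zeng. A complement of the Erd\H{o}s--Hajnal problem on paths with equal-degree endpoints. arXiv:2505.00523, 2025.

\bibitem{LZ5} Z.~Liu and Q.~Zeng. Paths of length five with equal-degree endpoints. arXiv:2604.11664, 2026.

\bibitem{MN} J.~Ma and B.~Ning. Stability results on the circumference of a graph. \emph{Combinatorica}, 40:105--147, 2020.

\bibitem{Or} O.~Ore. Note on Hamilton circuits. \emph{Amer. Math. Monthly}, 67:55, 1960.

\bibitem{Wo} D.~R.~Woodall. Maximal circuits of graphs I. \emph{Acta Math. Acad. Sci. Hungar.}, 28:77--80, 1976.

\bibitem{ZWL} X.~Zhao, Y.~Wang and M.~Lu. A generalization of Erd\H{o}s--Hajnal problem on paths with equal-degree endpoints. arXiv:2605.03825, 2026.

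\end{thebibliography}

\end{document}
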